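\documentclass[letterpaper,11pt]{article}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}{\noindent\textbf{Proof:}}{$\blacksquare$\vskip\belowdisplayskip}
\newenvironment{proofof}[1]{\noindent\textbf{Proof of #1:}}{$\blacksquare$\vskip\belowdisplayskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\HY}{\mathbb{HY}}

\begin{document}

\title{Large phylogenies with long branches:\\ One bit per ancestor is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The amount of molecular data needed to infer a phylogeny depends on how well
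ancestral states can be estimated. Linear ancestral estimators work for branch
lengths below the Kesten-Stigum bound $\ln\sqrt2$. Mossel, Roch and Sly showed
that this bound is not a barrier for phylogenetic reconstruction: under the
symmetric model with sufficiently many states, a homogeneous phylogeny on $n$
leaves can be recovered from sequences of length $O(\log n)$ when its branch
lengths lie in a fixed compact subset of $(0,\ln 2)$.

Here we give a short, elementary proof of their theorem. For each site we store
one bit at each vertex. It is the OR of the bits of the two children, except at
every $l$-th level, where it is their AND. A direct induction shows that this
bit stays correlated with the ancestral state, and the tree is then read off
from products of covariances. The only outside result used is Hoeffding's
inequality. We also give a self-contained proof of the accompanying polynomial
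lower bound.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
In the usual model of molecular evolution, each site of a sequence carries one
of $q$ states and mutates, independently of the other sites, along the branches
of a tree. Two inference problems arise (see Section~\ref{section:definitions}
for definitions).
\begin{enumerate}
\item {\bf Phylogenetic Tree Reconstruction (PTR).} The tree is unknown, and is
to be found from sequences of length $k$ observed at its $n$ leaves.
\item {\bf Ancestral State Reconstruction (ASR).} The tree is known, and the root
state of one site is to be guessed from the leaves, with an advantage that does
not vanish as the tree grows.
\end{enumerate}

\paragraph{Reconstruction thresholds.}
On the binary tree with branch lengths $\tau$, counting the states at the leaves
solves ASR if $\tau<\ln\sqrt2$ and fails if
$\tau>\ln\sqrt2$~\cite{KS66,MP03}. This value is the Kesten-Stigum (KS) bound.
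Nonlinear estimators can do better. Mossel~\cite{Mos01} proved that, for every
$\tau<\ln 2$, ASR is solvable in the symmetric model once $q$ is large, whereas
for $\tau>\ln 2$ it is solvable for no $q$. His estimator looks for a
\emph{diluted} binary subtree, one that doubles in width every $l$ levels, whose
leaves all have the same state. For recent work on ASR in this regime, see
Lee~\cite{Lee26}.

\paragraph{Steel's Conjecture.}
Steel~\cite{Ste01} predicted, for the two-state model, that $k=O(\log n)$
suffices for PTR when the branches are short enough for ASR. Below the KS bound,
this was proved by Mossel~\cite{Mos04} for balanced trees and, with discretized
branch lengths, extended to general trees~\cite{DMR11} and reversible
models~\cite{Roc11}. Mossel, Roch and Sly~\cite{MRS11} were the first to pass
the KS bound. Their main theorem, Theorem~\ref{thm:main} below, reaches every
branch length below $\ln 2$ when $q$ is large.

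Their proof, the only one we know of, has three parts. First, the
diluted-tree estimates of~\cite{Mos01}, which rest on percolation, are quoted
and transferred to unequal branch lengths by domination. Second, they are turned
into a randomized $q$-state estimator whose error acts as an additional edge of
the tree. Third, the tree is built level by level from estimated distances,
using a four-point test, a diameter test and two concentration lemmas
from~\cite{ESSW99}. The correctness of this last part is left to the reader.

\paragraph{Our contributions.}
We prove the same theorem, with all details, from Hoeffding's inequality alone.
\begin{itemize}
\item We replace the first two parts by a formula of AND and OR gates. Its
analysis is an induction with two inequalities for each type of gate
(Proposition~\ref{prop:root}). No percolation, branching process, domination or
randomization is involved, and the number of states required is explicit.
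\item In the third part we compare products of covariances and never take
logarithms. Distant vertices then do no harm. The diameter test disappears, and
one union bound covers the whole algorithm.
\item Separately, we reprove the polynomial lower bound of~\cite{MRS11}. A short
second-moment computation replaces the appeal made there to the robust
reconstruction theorem of Janson and Mossel~\cite{JM04}.
\end{itemize}

Several ideas are borrowed. Our formula detects a special kind of diluted tree,
so it owes its principle to~\cite{Mos01}. Our observation is that the heights of
the branch points can be fixed in advance without losing the threshold $\ln 2$,
and that the analysis then goes one level at a time. Amplification by layers of
AND and OR gates is classical~\cite{Val84}, and has been used for broadcasting on
directed acyclic graphs~\cite{MMP18}. Alternating between finding siblings and
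estimating their parents is the scheme of~\cite{Mos04}. The product form of the
four-point test comes from the study of latent tree models~\cite{PT86}. In
particular, Anandkumar et al.~\cite{ACH11} use it, as we do, to rule out
candidate pairs of siblings.

\paragraph{Organization.}
Section~\ref{section:definitions} sets up the model and states the two theorems.
Section~\ref{section:upper} contains the entire proof of the main theorem.
Section~\ref{section:lower}, which is independent of it, treats the lower bound.

\section{Definitions and Results}\label{section:definitions}

\subsection{Basic Definitions}

We use the setting and the normalization of~\cite{MRS11}.

\begin{definition}[Homogeneous Phylogeny]
A \emph{homogeneous phylogeny} is a complete rooted binary tree $(V,E)$ whose
$n=2^h$ leaves are labeled by $[n]=\{1,\ldots,n\}$, with a length $\tau_e>0$ on
each edge. Its \emph{topology} is the unrooted leaf-labeled tree obtained by
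forgetting the lengths and merging the two edges at the root. We write
$\HY^{f,g}$ for the class of such phylogenies with $f<\tau_e<g$ for all $e$.
\end{definition}
Let $\tau(u,v)$ be the total length of the path from $u$ to $v$. Let $L_t$ be
the set of vertices of height $t$, so that $L_0$ is the set of leaves.

\begin{definition}[GTR Model]
Let $Q$ be a $q\times q$ rate matrix with positive off-diagonal entries,
reversible with respect to a distribution $\pi$, and scaled so that its second
largest eigenvalue is $-1$. The \emph{general time-reversible (GTR) model}
assigns a state $s_v\in[q]$ to each vertex. The root state has law $\pi$, and
each edge $e$ independently passes the state of the parent to the child through
the channel $e^{\tau_eQ}$.
\end{definition}

\begin{example}[Symmetric Model]\label{ex:symmetric}
In the \emph{$q$-state symmetric model}, $Q_{ij}=1/q$ for $i\ne j$ and $\pi$ is
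uniform. Along a path of length $\tau$, the state is copied with probability
$e^{-\tau}$ and is otherwise redrawn uniformly from $[q]$.
\end{example}

\begin{definition}[Reconstruction Problems]
In PTR, an algorithm receives $k$ independent samples of the leaf states, called
\emph{sites}, and succeeds if it outputs the topology. For ASR, consider the tree
of height $h$ with all edges of length $\tau$. Let $\mu_h^i$ be the law of its
leaf states given root state $i$, and let $\mu_h=\sum_i\pi_i\mu_h^i$. We say that
ASR is \emph{not solvable} for $(Q,\tau)$ if $\|\mu_h^i-\mu_h\|_\tv\to0$ as
$h\to\infty$, for every $i$.
\end{definition}

\subsection{Results}

\paragraph{Positive result.}
The main theorem is the following.

\begin{theorem}[Logarithmic Sequences up to $\ln 2$]\label{thm:main}
Let $0<f<g<\ln 2$. There is $R=R(g)$ such that, for every $q>R$, there are a
constant $c=c(f,g,q)$ and a polynomial-time algorithm with the following
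property. For every phylogeny in $\HY^{f,g}$ with $n\ge4$ leaves, given
$k\ge c\ln n$ sites of the $q$-state symmetric model, the algorithm outputs the
topology with probability at least $1-8/n^2$.
\end{theorem}
This is Theorem~1 of~\cite{MRS11}, with an explicit failure probability. Values
for $R$ and $c$ are given in the proof; we have not tried to optimize them.

\paragraph{Negative result.}
The companion statement applies to every GTR model.

\begin{theorem}[Polynomial Lower Bound]\label{thm:lower}
Suppose that $\tau>\ln\sqrt2$ and that ASR is not solvable for $(Q,\tau)$. There
is $\beta>0$ such that every algorithm using $k\le n^\beta$ sites has success
probability $O(n^{-\beta})$ on some homogeneous phylogeny with $n$ leaves and all
edges of length $\tau$.
\end{theorem}
This is Theorem~3 of~\cite{MRS11}, from which their Theorem~2 follows: when $Q$
has an ASR threshold $g_{\mathrm{ML}}(Q)$, it is at least the KS bound, so both
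hypotheses hold for every $\tau>g_{\mathrm{ML}}(Q)$.

\section{Upper Bound for Large $q$}\label{section:upper}

Fix $0<f<g<\ln 2$ and a phylogeny in $\HY^{f,g}$. Write
\[
\theta=e^{-g}=\tfrac12+\eps,\qquad \alpha=\eps^2/4,
\]
so that $0<\eps<1/2$. Let $l\ge2$ be the least integer with
$\alpha(1+\eps)^{l-1}\ge\eps$. Throughout this section we assume that
$q>R:=16^l/\alpha$.

\subsection{Root Estimator}

\paragraph{An AND-OR Formula.}
We only try to guess whether a vertex is in state $1$. At a leaf, put
$X_v=\ind\{s_v=1\}$. At a vertex $v$ of height $t\ge1$ with children $u,u'$, put
\begin{equation}\label{eq:gates}
X_v=\begin{cases}
X_u \text{ AND } X_{u'} & \text{if $l$ divides $t$,}\\
X_u \text{ OR } X_{u'} & \text{otherwise.}
\end{cases}
\end{equation}

\paragraph{Error Probabilities.}
Define the rates of true and false positives by
\[
a_v=\prob[X_v=1\mid s_v=1],\qquad b_v=\prob[X_v=1\mid s_v=j]\quad(j\neq1).
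\]
By the symmetry between the states $2,\ldots,q$, the value $b_v$ does not depend
on $j$. Because $2\theta>1$, an OR gate amplifies a small rate of true positives,
at the price of more false positives. An AND gate roughly squares both rates.
This brings the false positives back to $1/q$, and costs the true positives a
constant factor which the next OR gates recover.

\begin{proposition}[Root Estimator from an AND-OR Formula]\label{prop:root}
Every vertex $v$ satisfies $a_v-b_v\ge\alpha/2$.
\end{proposition}
\begin{proof}
Let $r\in\{0,\ldots,l-1\}$ be the height of $v$ modulo $l$. We show by induction
on the height that
\begin{equation}\label{eq:invariant}
a_v\ge\alpha(1+\eps)^r,\qquad b_v\le 4^r/q.
\end{equation}
This is enough, since $4^r/q\le\alpha/2$. At a leaf, $a_v=1$ and $b_v=0$.

Let $v$ be internal, and let $a$ and $b$ be the bounds that~\eqref{eq:invariant}
gives for its children. Conditionally on $s_v$, the bits of the two children are
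independent. If $s_v=1$, a child is in state $1$ with probability at least
$\theta$, so its bit is $1$ with probability at least $\theta a$. If
$s_v=j\ne1$, a child is in state $1$ with probability at most $1/q$, so its bit
is $1$ with probability at most $b+1/q\le2b$.

If $r\ge1$, the gate is OR, and $a=\alpha(1+\eps)^{r-1}<\eps$ by the minimality
of $l$. Hence
\[
a_v\ge1-(1-\theta a)^2\ge(2\theta-a)a\ge(1+\eps)a,\qquad b_v\le4b.
\]
If $r=0$, the gate is AND, with $a=\alpha(1+\eps)^{l-1}\ge\eps$ and
$b=4^{l-1}/q$. Hence
\[
a_v\ge(\theta\eps)^2\ge\alpha,\qquad b_v\le(2b)^2\le16^l/q^2\le1/q.
\]
In both cases~\eqref{eq:invariant} holds at $v$.
\end{proof}

\subsection{Reconstruction Algorithm}

\paragraph{Covariances.}
Let $u\ne v$ have the same height. Given $(s_u,s_v)$, the bits $X_u$ and $X_v$
are independent. The conditional mean of $X_u$ is $b_u+(a_u-b_u)\ind\{s_u=1\}$,
and likewise for $X_v$. By Example~\ref{ex:symmetric}, the indicators
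$\ind\{s_u=1\}$ and $\ind\{s_v=1\}$ have covariance
$\frac{q-1}{q^2}e^{-\tau(u,v)}$. Therefore
\begin{equation}\label{eq:cov}
C(u,v):=\cov(X_u,X_v)=w_uw_v\,e^{-\tau(u,v)},
\end{equation}
where $w_v=(a_v-b_v)\sqrt{q-1}/q$. By Proposition~\ref{prop:root},
$w_v\ge\alpha/(2q)$.

\paragraph{Sibling Test.}
For $t\le h-2$ and distinct $u,v\in L_t$, define the score
\begin{equation}\label{eq:score}
S(u,v)=\max_{x,y}\ \bigl[C(u,x)C(v,y)-C(u,v)C(x,y)\bigr],
\end{equation}
where $x,y$ range over distinct elements of $L_t\setminus\{u,v\}$. Set
\[
\gamma=\Bigl(\frac{\alpha}{2q}\Bigr)^4e^{-4g}\bigl(1-e^{-4f}\bigr)>0.
\]

\begin{lemma}[Siblings Have the Lowest Score]\label{lem:score}
If $u$ and $v$ are siblings, then $S(u,v)\le0$. Otherwise $S(u,v)\ge\gamma$.
\end{lemma}
\begin{proof}
By~\eqref{eq:cov}, the bracket in~\eqref{eq:score} equals
\[
w_uw_vw_xw_y\,e^{-\tau(u,x)-\tau(v,y)}\bigl(1-e^{-\Delta}\bigr),
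\]
where $\Delta=\tau(u,v)+\tau(x,y)-\tau(u,x)-\tau(v,y)$.
If $u$ and $v$ have a common parent $p$, then for all $x,y$ we have
$\Delta=\tau(x,y)-\tau(p,x)-\tau(p,y)\le0$. If they have different parents
$p,p'$, take $x$ to be the sibling of $u$ and $y$ the sibling of $v$. Then
$\tau(u,x)+\tau(v,y)\le4g$ and $\Delta=2\tau(p,p')\ge4f$.
\end{proof}

\paragraph{Algorithm.}
Write $\widehat\expec$ for the average over the $k$ sites. Let
\[
\widehat C(u,v)=\widehat\expec[X_uX_v]-\widehat\expec[X_u]\,\widehat\expec[X_v],
\]
and define $\widehat S$ by~\eqref{eq:score} with $\widehat C$ in place of $C$.
The procedure in Figure~\ref{fig:algo} pairs vertices according to $\widehat S$.
It is deterministic, its only parameter is $l$, and it uses $O(n^2k+n^4)$
arithmetic operations.

\begin{figure}[!ht]
\centering
\framebox{\begin{minipage}{0.92\textwidth}\small
\textbf{Algorithm}\\
\textit{Input:} $k$ sites at $n=2^h$ leaves.\\
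\textit{Output:} A topology.
\begin{itemize}
\item Start with the leaves as the current level, and compute their bits at each
site.
\item For $t=0,\ldots,h-2$:
\begin{enumerate}
\item \textbf{Pairing.} Match each vertex $u$ of the current level with the
vertex $v\neq u$ of that level minimizing $\widehat S(u,v)$. (If this does not
define a perfect matching, output an arbitrary topology.)
\item \textbf{Gates.} Give each pair a parent of height $t+1$, and compute its
bit at each site by~\eqref{eq:gates}. These parents form the next level.
\end{enumerate}
\item Join the last two vertices by an edge.
\end{itemize}
\end{minipage}}
\caption{Reconstruction with one bit per vertex and site.}\label{fig:algo}
\end{figure}

\medskip
\begin{proofof}{Theorem~\ref{thm:main}}
Let $\eta=\gamma/25$ and $c=2/\eta^2$. Consider the bits $X_v$ of the \emph{true}
tree, which are defined without reference to the algorithm. Hoeffding's
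inequality~\cite{Hoe63} says that an average of $k$ i.i.d.\ variables in $[0,1]$
differs from its mean by more than $\eta$ with probability at most
$2e^{-2k\eta^2}$, which is at most $2n^{-4}$ for $k\ge c\ln n$. Since $|V|<2n$,
with probability at least $1-8/n^2$ we have
\[
\bigl|\widehat\expec[X_uX_v]-\expec[X_uX_v]\bigr|\le\eta
\qquad\text{for all }u,v\in V.
\]
The case $u=v$ controls $\widehat\expec[X_u]$, so on this event
$|\widehat C-C|\le3\eta$. As $|C|,|\widehat C|\le1$, it follows that
$|\widehat S-S|\le12\eta<\gamma/2$. By Lemma~\ref{lem:score}, for every $u$ of
height at most $h-2$, the unique minimizer of $\widehat S(u,\cdot)$ is then the
sibling of $u$.

On this event, if the algorithm has built the true tree up to height
$t\le h-2$, it holds the true bits at height $t$, and so it pairs $L_t$
correctly. By induction it builds the true tree up to height $h-1$, and the last
edge completes the topology.
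\end{proofof}

\section{General Lower Bound}\label{section:lower}

As in~\cite{Mos03,Mos04,MRS11}, Theorem~\ref{thm:lower} comes from the exponential
loss of information about deep vertices. In~\cite{MRS11} that loss is deduced
from~\cite{JM04}. We obtain it from a second-order expansion of the likelihood
ratio, a technique familiar from~\cite{BCMR06,Sly11}. Implied constants in this
section depend only on $Q$ and $\tau$.

\begin{lemma}[Exponential Decay]\label{lem:decay}
Under the hypotheses of Theorem~\ref{thm:lower}, there is $0<\beta\le1/4$ such
that $\|\mu_h^i-\mu_h\|_\tv=O(2^{-4\beta h})$ for all $i$.
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:lower}}
Let $n=2^h$ be large and $r=\lceil\beta h\rceil\ge2$. Fix $2^r$ labeled trees of
height $h-r$ whose leaf sets partition $[n]$, and attach them in any order below
a complete binary tree of height $r$. Varying the sibling of the first subtree
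gives $N=2^r-1$ different topologies.

Given the states at their roots, the subtrees evolve independently. By
Lemma~\ref{lem:decay}, for each of the $N$ phylogenies the law of the data is
thus within total variation distance
\[
O\bigl(k\,2^r\,2^{-4\beta(h-r)}\bigr)=O\bigl(n^{-2\beta+4\beta^2}\bigr)=O(n^{-\beta})
\]
of one common law, under which each subtree at each site is an independent sample
from $\mu_{h-r}$. Under the common law, one of the $N$ topologies is output with
probability at most $1/N=O(n^{-\beta})$. On the corresponding phylogeny the
algorithm succeeds with probability $O(n^{-\beta})$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:decay}}
Inner products and norms of vectors are taken in $L^2(\pi)$. For
$\sigma\sim\mu_h$, let
\[
D_i=\frac{\mu_h^i(\sigma)}{\mu_h(\sigma)}-1,\qquad \chi_h=\expec\|D\|^2.
\]
Then $\expec D_i=0$, $\langle D,1\rangle=0$, $|D_i|\le1/\pi_i$ and
$\expec|D_i|=2\|\mu_h^i-\mu_h\|_\tv$. Since ASR is not solvable, $\chi_h\to0$. By
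Cauchy-Schwarz, it is enough to show that $\chi_h$ decays exponentially.

Let $M=e^{\tau Q}$ and $U=MD$, and let $U'$ be an independent copy of $U$. Then
$\expec U_i=0$ and $\langle U,1\rangle=0$, and reversibility gives
$m:=\expec\|U\|^2\le e^{-2\tau}\chi_h$. Moreover $1+U_i$ is an average of the
positive numbers $M_{ij}/\pi_j$, with weights $\pi_j(1+D_j)$, so it lies between
two positive constants. Split the tree of height $h+1$ at its root. With respect
to $\mu_h\otimes\mu_h$, the law $\mu_{h+1}^i$ has density $G_i=(1+U_i)(1+U_i')$,
and $\mu_{h+1}$ has density $\sum_i\pi_iG_i=1+Z$, where $Z=\langle U,U'\rangle$.
Hence
\[
1+\chi_{h+1}=\sum_i\pi_i\,\expec\frac{G_i^2}{1+Z}
=\sum_i\pi_i\left(\expec[G_i^2]-\expec[G_i^2Z]+\expec\frac{G_i^2Z^2}{1+Z}\right).
\]
By the independence of $U$ and $U'$, the three terms satisfy
\begin{align*}
\sum_i\pi_i\,\expec[G_i^2]&=\sum_i\pi_i\bigl(1+\expec U_i^2\bigr)^2=1+2m+O(m^2),\\
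\expec[G_i^2Z]&=\sum_j\pi_j\bigl(\expec[(1+U_i)^2U_j]\bigr)^2\ge0,\\
\expec\frac{G_i^2Z^2}{1+Z}&=O\bigl(\expec[\|U\|^2\|U'\|^2]\bigr)=O(m^2).
\end{align*}
Thus $\chi_{h+1}\le\bigl(2e^{-2\tau}+O(\chi_h)\bigr)\chi_h$. Since
$2e^{-2\tau}<1$ and $\chi_h\to0$, the decay is exponential.
\end{proofof}

\begin{thebibliography}{BCMR06}

\bibitem[ACH+11]{ACH11}
A.~Anandkumar, K.~Chaudhuri, D.~Hsu, S.~M. Kakade, L.~Song, and T.~Zhang.
Spectral methods for learning multivariate latent tree structure.
In \emph{NIPS}, 2011. arXiv:1107.1283.

\bibitem[BCMR06]{BCMR06}
C.~Borgs, J.~Chayes, E.~Mossel, and S.~Roch.
The Kesten-Stigum reconstruction bound is tight for roughly symmetric binary
channels. In \emph{FOCS}, pages 518--530, 2006.

\bibitem[DMR11]{DMR11}
C.~Daskalakis, E.~Mossel, and S.~Roch.
Evolutionary trees and the Ising model on the Bethe lattice: a proof of Steel's
conjecture. \emph{Probab. Theory Related Fields}, 149:149--189, 2011.

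\bibitem[ESSW99]{ESSW99}
P.~L. Erd\H{o}s, M.~A. Steel, L.~A. Sz\'ekely, and T.~J. Warnow.
A few logs suffice to build (almost) all trees (I).
\emph{Random Structures Algorithms}, 14:153--184, 1999.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[JM04]{JM04}
S.~Janson and E.~Mossel.
Robust reconstruction on trees is determined by the second eigenvalue.
\emph{Ann. Probab.}, 32:2630--2649, 2004.

\bibitem[KS66]{KS66}
H.~Kesten and B.~P. Stigum.
Additional limit theorems for indecomposable multidimensional Galton-Watson
processes. \emph{Ann. Math. Statist.}, 37:1463--1481, 1966.

\bibitem[Lee26]{Lee26}
H.~Lee. Robust reconstruction on trees with a growing alphabet.
arXiv:2609.33263, 2026.

\bibitem[MMP18]{MMP18}
A.~Makur, E.~Mossel, and Y.~Polyanskiy.
Broadcasting on bounded degree DAGs. arXiv:1803.07527, 2018.

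\bibitem[Mos01]{Mos01}
E.~Mossel. Reconstruction on trees: beating the second eigenvalue.
\emph{Ann. Appl. Probab.}, 11:285--300, 2001.

\bibitem[Mos03]{Mos03}
E.~Mossel. On the impossibility of reconstructing ancestral data and phylogenies.
\emph{J. Comput. Biol.}, 10(5), 2003.

\bibitem[Mos04]{Mos04}
E.~Mossel. Phase transitions in phylogeny.
\emph{Trans. Amer. Math. Soc.}, 356:2379--2404, 2004.

\bibitem[MP03]{MP03}
E.~Mossel and Y.~Peres. Information flow on trees.
\emph{Ann. Appl. Probab.}, 13:817--844, 2003.

\bibitem[MRS11]{MRS11}
E.~Mossel, S.~Roch, and A.~Sly.
On the inference of large phylogenies with long branches: How long is too long?
\emph{Bull. Math. Biol.}, 73:1627--1644, 2011. Theorem numbers refer to
arXiv:1001.3480.

\bibitem[PT86]{PT86}
J.~Pearl and M.~Tarsi. Structuring causal trees.
\emph{J. Complexity}, 2:60--77, 1986.

\bibitem[Roc11]{Roc11}
S.~Roch. Phase transition in distance-based phylogeny reconstruction.
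arXiv:1108.5781, 2011.

\bibitem[Sly11]{Sly11}
A.~Sly. Reconstruction for the Potts model.
\emph{Ann. Probab.}, 39:1365--1406, 2011.

\bibitem[Ste01]{Ste01}
M.~Steel. My favourite conjecture. Preprint, 2001.

\bibitem[Val84]{Val84}
L.~G. Valiant. Short monotone formulae for the majority function.
\emph{J. Algorithms}, 5:363--366, 1984.

\end{thebibliography}

\end{document}
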